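\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\kb}{\bar\kappa}
\newcommand{\m}{\mathbf m}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}

\title{A short proof of Corvaja's theorems\\ on rational fixed points and covers of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} We give a short proof of Corvaja's fixed point theorem for Zariski-dense semigroups in a connected linear algebraic group, and of his Hilbert Irreducibility Theorem for such groups, over every finitely generated field of characteristic zero. The diophantine input, a theorem of Ferretti and Zannier, is reproved from the classical theorems of Hilbert, Chebotarev and Kummer. No irreducibility theorem over cyclotomic fields is needed. The passage to an arbitrary group uses only the cosets of one cyclic subgroup. We also show that, for non-complete varieties, the finiteness hypothesis of the fixed point theorem has to be imposed on the generic element.

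\section{Introduction}

If a fixed point of a transformation $g$ can be written as a rational function of $g$, then almost all rational transformations have rational fixed points. Corvaja [C] discovered a converse, in which it is enough to test the elements of a Zariski-dense semigroup. The purpose of this note is to prove that converse by short and classical arguments.

Throughout, $\kappa$ is a finitely generated field of characteristic zero, $G$ is a connected linear algebraic group over $\kappa$, and $\Gamma\subset G(\kappa)$ is a Zariski-dense sub-semigroup. Varieties are reduced and separated, and may be reducible. Fixed points are counted over the algebraic closure $\kb$. The main theorem of [C] is the following.

\begin{theorem}\label{fix}
Let $G$ act on a variety $X$, the variety and the action being defined over $\kappa$. Assume that
\begin{itemize}
\item[(a)] each $\gamma\in\Gamma$ fixes a point of $X(\kappa)$;
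\item[(b)] the set of $g\in G(\kb)$ with finitely many fixed points is non-empty, if $X$ is complete, and is Zariski-dense otherwise.
\end{itemize}
Then
\begin{itemize}
\item[(i)] some rational map $w:G\dashrightarrow X$, defined over $\kappa$, satisfies $g(w(g))=w(g)$ on its domain;
\item[(ii)] if $X$ is complete, for instance projective, each $g\in G(\kappa)$ fixes a point of $X(\kappa)$.
\end{itemize}
\end{theorem}

For complete $X$ these are the hypotheses of [C, Theorem 1.1]. For non-complete $X$ the statement printed there still asks for only one element with finitely many fixed points. Its proof, however, uses that the generic element has this property, which is our (b); the same hypothesis is adopted in [B-G]. The printed wording cannot be kept, because it is false:

\begin{example}
Let $\kappa=\Q$ and let $G=\Ga^2$ act on $X=\mathbb A^5$ by
$$(s,t)\cdot(y_1,\dots,y_4,z)=\bigl(y_1,\dots,y_4,\ z+s(y_1^2+\dots+y_4^2)-t\bigr).$$
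Let $\Gamma$ consist of the pairs of positive integers. Condition (a) holds by Lagrange's four squares theorem, and the element $(0,1)$ has no fixed point. A map $w$ as in (i) would express $t/s$ as a sum of squares in $\Q(s,t)$, which is impossible since $t/s$ takes negative values. If one wants the finite set of fixed points to be non-empty, one can add to $X$ a disjoint copy of $\mathrm{Spec}\,\Q(i)$ with trivial action.
\end{example}

As in [C], Theorem \ref{fix} is deduced from a Hilbert Irreducibility Theorem for $G$.

\begin{theorem}\label{hit}
Let $V$ be a normal variety and $\pi:V\to G$ a finite morphism, both defined over $\kappa$, and let $Z\subsetneq G$ be closed. If $\Gamma\subset Z\cup\pi(V(\kappa))$, then some irreducible component $V'$ of $V$ is an unramified cover of $G$. One can choose $V'$ so that it has a structure of connected algebraic group over $\kappa$ for which $\pi:V'\to G$ is an isogeny.
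\end{theorem}

The case of smooth $V$ and empty $Z$ is [C, Theorem 1.6]. If $V$ is not normal, apply the theorem to its normalization, adding to $Z$ the image of the non-normal locus. One obtains an isogeny onto $G$ which factors through $\pi$, as in the abstract of [C].

Let us compare our proof with the earlier ones. Corvaja starts from the theorem of Ferretti and Zannier [F-Z] on equations whose coefficients are linear recurrences, which extends Zannier's solution [Z1] of Pisot's $d$-th root conjecture. He carries it to finitely generated fields by Masser's specialization theorem, and to several variables by induction. He then reaches $G$ through the Stein factorization of a map from a product of commutative subgroups. Zannier [Z2] later gave a more systematic treatment of cyclic subgroups of $\Ga\times\Gm^r$ over number fields, on which Liu [Li] builds for linear groups. Both [Z2] and the main proof in [F-Z] depend on the irreducibility theorem over cyclotomic fields of Dvornicich and Zannier [D-Z], and hence on Loxton's theorem on sums of roots of unity. Bary-Soroker and Garzoni [B-G] use strong approximation instead, for groups with no non-trivial toric quotient. These later papers also obtain finer conclusions, on cosets of finite index or on random walks, which we do not pursue.

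Several ideas below come from [Z1], [F-Z] and [Z2]. These are the use of Kummer theory and Chebotarev's theorem to make a power of a point congruent to a torsion point, the use of Jordan's lemma, and the treatment of irreducible factors one at a time. Closest to our \S3 is the variant, recorded in the appendix of [F-Z], which finds the torsion point by reduction modulo a prime and the Lang--Weil theorem. The simplifications are the following.

\begin{enumerate}
\item We use torsion points of order dividing $p-1$. On the $(p-1)$-th roots of a point $a$, the Frobenius at $p$ acts through the torsion point congruent to $a$ itself. Combined with a uniform bound in Kummer theory, this removes every condition on the order of the torsion point, and no irreducibility statement for its fiber is needed. The argument works directly over $\kappa$.
\item We restrict the cover only to the sequences $g\gamma^n$, for a single $\gamma$ which moves the branch loci. Thus recurrences in several variables never appear.
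\item The isogeny is eliminated from the fixed point problem by counting components.
\end{enumerate}

In \S2 we collect three standard facts on finitely generated fields. In \S3 we prove the Ferretti--Zannier theorem. Three geometric lemmas occupy \S4, and Theorems \ref{fix} and \ref{hit} are proved in \S5. No result of the papers just mentioned is used.

\section{Specializations}

Every finite subset of $\kappa$ lies in a finitely generated, integrally closed ring $R$ with fraction field $\kappa$. The unit group $R^*$ of such a ring is finitely generated [L2, Ch.~2, \S7]. Beyond this we use two classical theorems.

\begin{itemize}
\item \emph{Hilbert} [Se, Ch.~9]. If $P\in\Q(t_1,\dots,t_s)[Y]$ is irreducible, then $P(t_0,Y)$ is irreducible over $\Q$ for a Zariski-dense set of $t_0\in\Z^s$.
\item \emph{Chebotarev} [N, Ch.~VII, \S13]. Every automorphism of a finite Galois extension of $\Q$ is the Frobenius of infinitely many of its primes.
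\end{itemize}

Together they show that any automorphism of finite order specializes to a Frobenius.

\begin{lemma}\label{cheb}
Let $A$ be a finitely generated domain of characteristic zero, $\tau$ an automorphism of $A$ of finite order, and $S\subset A$ a finite set. There exist a prime $p$ and a homomorphism $\varphi:A\to\bar\F_p$, injective on $S$, with $\varphi(\tau y)=\varphi(y)^p$ for all $y\in A$.
\end{lemma}

\begin{proof}
Write the fraction field of $A$ as $\Q(t)(\theta)$, where $t=(t_1,\dots,t_s)$ is a transcendence basis fixed by $\tau$. Let $P(t,Y)$ be the minimal polynomial of $\theta$. Choose $D\ne0$ in $\Z[t]$ such that $P$ has coefficients in $\Z[t,1/D]$ and the ring $B=\Z[t,1/D][\theta]$ contains $A$, $\tau\theta$ and the inverses of the non-zero differences of elements of $S$. Then $\tau$ acts on $B$.

Take $t_0\in\Z^s$ with $D(t_0)\neq0$ and $P(t_0,Y)$ irreducible. The ring $B/(t-t_0)$ is a domain, integral over $\Z[1/D(t_0)]$, and $\tau$ acts on it. Extend this automorphism to the Galois closure over $\Q$ of the fraction field. It is the Frobenius of a prime not dividing $D(t_0)$, and reduction at that prime gives $\varphi$.
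\end{proof}

In the opposite direction we have the usual existence of Frobenius elements; see [L1, Ch.~VII, \S\S2--3], and pass to the limit over finite Galois extensions.

\begin{lemma}\label{frob}
Let $R$ be integrally closed with fraction field $\kappa$, and let $\bar R$ be its integral closure in $\kb$. Every homomorphism $R\to\F_p$ extends to a homomorphism $\psi:\bar R\to\bar\F_p$, and there is $\sigma\in\Gal(\kb/\kappa)$ with $\psi(\sigma y)=\psi(y)^p$ for all $y\in\bar R$. \qed
\end{lemma}

Until the end of \S3 we fix $a=(a_1,\dots,a_r)\in(\kappa^*)^r$, $r\ge0$, with multiplicatively independent coordinates. Operations on vectors are taken coordinatewise, except that $x^{\m}$ denotes the monomial $x_1^{m_1}\cdots x_r^{m_r}$ when $\m\in\Z^r$. For $N\ge1$ let $\mu_N$ be the group of $N$-th roots of unity, put $\mathcal G_N=\Gal(\kb/\kappa(\mu_N))$, and choose $\alpha$ with $\alpha^N=a$. We have the Kummer homomorphism
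$$\chi:\mathcal G_N\to\mu_N^r,\qquad \chi(\sigma)=\sigma(\alpha)/\alpha .$$
It is well known that its image is large, uniformly in $N$. We recall the proof, whose middle step is a theorem of Schinzel [Sch].

\begin{lemma}\label{kum}
For each $e\ge1$ there is an integer $c\ge1$ with the following property. For every $N$ and every extension $E/\kappa(\mu_N)$ of degree dividing $e$, the group $\chi(\Gal(\kb/E))$ contains $\xi^c$ for all $\xi\in\mu_N^r$.
\end{lemma}

\begin{proof}
Suppose that the character $\xi\mapsto\xi^{\m}$ is trivial on this group, that is, $\alpha^{\m}\in E$. By duality it suffices to show that $N$ divides $c\m$, for some $c$ depending only on $\kappa,a,e$. Taking the norm of $\alpha^\m$, we see that $b=a^{e\m}$ equals $\beta^N$ for some $\beta\in\kappa(\mu_N)$.

Let $\nu$, a divisor of $N$, be the order of $b$ in $\kappa^*/\kappa^{*N}$. Let $\sigma\in\Gal(\kappa(\mu_N)/\kappa)$ act on $\mu_N$ by $\zeta\mapsto\zeta^j$. The element $\sigma(\beta)/\beta^j$ is unchanged when $\beta$ is replaced by a conjugate $\zeta\beta$. Since the Galois group is abelian, this element lies in $\kappa$. Its $N$-th power is $b^{1-j}$, so $\nu\mid j-1$ and $\sigma$ fixes $\mu_\nu$. Hence $\nu$ divides the number $v$ of roots of unity in $\kappa$, and $a^{ve\m}=z^N$ with $z\in\kappa^*$.

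Fix a finitely generated, integrally closed ring $R$ with fraction field $\kappa$, containing all $a_i^{\pm1}$. Then $z\in R^*$. As $R^*$ is finitely generated and the $a_i$ are independent, there are a homomorphism $\lambda:R^*\to\Z^r$ and an integer $s\ge1$ with $\lambda(a^{\mathbf n})=s\mathbf n$ for all $\mathbf n\in\Z^r$. So $sve\,\m=N\lambda(z)$, and we take $c=sve$.
\end{proof}

\section{Exponential diophantine equations}

Let $H=\Ga\times\Gm^r$, with coordinates $u$ and $x=(x_1,\dots,x_r)$, so that $\kappa[H]=\kappa[u,x^{\pm1}]$. We write $\N=\{0,1,2,\dots\}$. Here is the theorem of Ferretti and Zannier, over the field $\kappa$.

\begin{theorem}\label{fz}
Let $f(T,u,x)\in\kappa[H][T]$ be monic of degree $d$. If $f(T,n,a^n)$ has a root in $\kappa$ for every $n\in\N$, then $f(T,u,x^{d!})$ has a root in $\kb[H]$.
\end{theorem}

Restricting $n$ to a progression $b+c\N$, with $b\ge0$ and $c\ge1$, amounts to replacing $f$ by
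$$f_{b,c}(T,u,x)=f(T,b+cu,a^bx^c).$$
We call $f_{b,c}$ a \emph{restriction} of $f$. A restriction of a restriction is again one. We call $f$ \emph{stable} if all its restrictions are irreducible over $\kappa(H)$. The arithmetic of the paper is concentrated in the next statement.

\begin{proposition}\label{key}
Let $f\in\kappa[H][T]$ be monic and stable, of degree $d\ge2$. Then for all $n$ in some progression, $f(T,n,a^n)$ has no root in $\kappa$.
\end{proposition}

\begin{proof}
Let $R$ be a finitely generated, integrally closed ring with fraction field $\kappa$, containing the $a_i^{\pm1}$ and the coefficients of $f$. Any root of $f(T,n,a^n)$ in $\kappa$ lies in $R$. Moreover, the image of this polynomial under a homomorphism $R\to\F_q$ depends only on $n$ modulo $q(q-1)$. So if the proposition fails, then
\begin{itemize}
\item[$(*)$] for every prime $q$, every homomorphism $R\to\F_q$ and every $n\in\N$, the image of $f(T,n,a^n)$ has a root in $\F_q$.
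\end{itemize}
Assume $(*)$, and let $c$ be given by Lemma \ref{kum} for $e=d!$.

\medskip
\noindent\emph{Step 1. For all $N\ge1$ and $j\in\Z$, each $\tau\in\mathcal G_N$ fixes a root of $f(T,j,\chi(\tau))$.}

Let $S$ consist of $\mu_N$ and the roots of this polynomial. Lemma \ref{cheb}, applied to $\tau$ acting on $R[S,\alpha]$, gives a homomorphism $\varphi$ to some $\bar\F_q$. Elements fixed by $\tau$ are sent into $\F_q$. Hence $\varphi(R)\subset\F_q$ and, $\varphi$ being injective on $\mu_N$, we have $N\mid q-1$. Furthermore
$$\varphi(\chi(\tau))=\varphi(\alpha)^{q-1}=\varphi(a)^{(q-1)/N}.$$
Choose $n\in\N$ with $n\equiv j \pmod q$ and $n\equiv(q-1)/N\pmod{q-1}$. Then $f(T,j,\chi(\tau))$ and $f(T,n,a^n)$ have the same image under $\varphi$. By $(*)$, some root $y$ of the former satisfies $\varphi(y)=\varphi(y)^q=\varphi(\tau y)$. Since $\varphi$ is injective on $S$, we get $\tau y=y$.

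\medskip
\noindent\emph{Step 2. For all $N\geq1$, $j\in\Z$ and $\xi\in\mu_N^r$, each $\sigma\in\mathcal G_N$ fixes a root of $f(T,j,\chi(\sigma)\xi^c)$.}

Let $E$ be the splitting field of this polynomial over $\kappa(\mu_N)$. Lemma \ref{kum} gives $\rho\in\Gal(\kb/E)$ with $\chi(\rho)=\xi^c$. Apply Step 1 to $\tau=\sigma\rho$, which agrees with $\sigma$ on $E$.

\medskip
\noindent\emph{Step 3. The contradiction.}

The polynomial $F=f(T,u,ax^c)$ is irreducible over $\kappa(H)$, since it differs from $f_{1,c}$ by an affine change of $u$. Its Galois group is transitive on $d\ge2$ roots, so some element fixes none of them (Jordan's lemma: the average number of fixed roots is $1$, and the identity fixes $d$). Apply Lemma \ref{cheb} to this element, with $S$ the set of roots and $A=R[u,x^{\pm1}][S]$. Each root $y$ then has $\varphi(y)^p\ne\varphi(y)$. Thus we obtain $\varphi:R[u,x^{\pm1}]\to\F_p$ such that $\varphi(F)$ has no root in $\F_p$.

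Let $\psi$ and $\sigma$ be attached to $\varphi|_R$ by Lemma \ref{frob}, and take $N=p-1$. Reducing the factorization of $T^N-1$ shows that $\psi$ maps $\mu_N$ bijectively onto $\F_p^*$. Hence $\sigma\in\mathcal G_N$, and
$$\psi(\chi(\sigma))=\psi(\alpha)^{p-1}=\varphi(a).$$
Lift $\varphi(u)$ to $j\in\Z$ and $\varphi(x)$ to $\xi\in\mu_N^r$. Then $\psi$ sends $f(T,j,\chi(\sigma)\xi^c)$ to $\varphi(F)$. By Step 2, $\sigma$ fixes a root $y\in\bar R$ of the first polynomial. So $\psi(y)$ is a root of $\varphi(F)$ in $\F_p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fz}]
Choose a restriction $f_{b,c}$ with the largest possible number of monic irreducible factors over $\kappa(H)$, counted with multiplicity. These factors lie in $\kappa[H][T]$ by Gauss's lemma, and they are stable by maximality.

Suppose that none of them is linear. Restrict all of them to the progression which Proposition \ref{key} provides for the first. They remain stable, so we can do the same for the second, and so on. We end with a progression on which $f(T,n,a^n)$ has no root in $\kappa$, against the hypothesis.

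Hence $f_{b,c}$ has a root in $\kappa[H]$. After an affine change of $u$ and a scaling of $x$ over $\kb$, we find a root $y\in\kb[H]$ of $f(T,u,x^c)$. Substituting $x^{d!}$ for $x$, we may assume that $c=d!\,c'$. The group $\mu_c^r$, acting by $x\mapsto\xi x$, permutes the at most $d$ roots of $f(T,u,x^c)$ in $\kb[H]$. So its subgroup $\mu_{c'}^r$ of $d!$-th powers fixes $y$. This means that $y=y'(u,x^{c'})$ with $y'\in\kb[H]$, and $y'$ is a root of $f(T,u,x^{d!})$.
\end{proof}

\section{Auxiliary results on linear algebraic groups}

For $e\ge1$ the map $g\mapsto g^e$ is dominant, since its differential at the identity is multiplication by $e$. Therefore \emph{the $e$-th powers of the elements of $\Gamma$ are Zariski-dense in $G$}. Like [C, Lemma 4.2], our first lemma exploits the scarcity of roots of unity of bounded degree over $\kappa$.

\begin{lemma}\label{cyc}
Every non-empty open subset of $G_{\kb}$ contains an element $\gamma\in\Gamma$ with the following property. There are a point $a\in(\kb^*)^r$ with multiplicatively independent coordinates and a homomorphism $h:H=\Ga\times\Gm^r\to G$ over $\kb$ such that $h(n,a^n)=\gamma^n$ for all $n\in\N$.
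\end{lemma}

\begin{proof}
Embed $G$ in $\GL_M$ over $\kappa$. Only finitely many roots of unity have degree at most $M!$ over $\kappa$; let $e$ be a common multiple of their orders. Choose $\delta\in\Gamma$ with $\gamma=\delta^e$ in the given open set. The eigenvalues of $\delta$ generate a group whose torsion is killed by $e$. So those of $\gamma$ generate a free abelian group, and we let $a$ be a basis of it.

Let $\gamma=\gamma_{\rm ss}\gamma_{\rm un}$ be the Jordan decomposition. Put $h(u,x)=\exp(u\log\gamma_{\rm un})\,s(x)$, where $s(x)$ acts as the scalar $x^\m$ on the eigenspace of $\gamma_{\rm ss}$ with eigenvalue $a^\m$. This is a homomorphism $H\to\GL_M$ with $h(n,a^n)=\gamma^n$. The sequences $n\mapsto n^j(a^{\m})^n$ are linearly independent, so the points $(n,a^n)$ are Zariski-dense in $H$. Hence $h(H)\subset G$.
\end{proof}

For the next lemma we work over $\kb$. By a \emph{normal cover} we mean a finite surjective morphism $\pi:V\to G$ with $V$ normal and irreducible. It is determined by the extension $\kb(V)$ of $K=\kb(G)$. Its \emph{branch locus} is the proper closed subset of $G$ over which $\pi$ is not \'etale. An \emph{equation} for the cover is the minimal polynomial over $K$ of some $y\in\kb[V]$ generating $\kb(V)$. Since $G$ is normal, this is a monic polynomial $f(T,g)\in\kb[G][T]$.

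\begin{lemma}\label{branch}
Let $\pi_i:V_i\to G$ be finitely many normal covers, with equations $f_i$ and branch loci $B_i$. Put $f=\prod f_i$, and let $h:H\to G$ be a homomorphism. Suppose that $f(T,g\,h(u,x))$ has a root in $\kb[H]$ for a Zariski-dense set of $g\in G(\kb)$. Then there is an index $i$ such that $B_i\,h(z)=B_i$ for all $z\in H(\kb)$.
\end{lemma}

\begin{proof}
Let $M$ bound the absolute values of the exponents of $u,x_1,\dots,x_r$ in $f(T,g\,h(u,x))$, independently of $g$. The same bound holds for any root, as one sees from the terms of highest and lowest degree in each variable. So the existence of a root amounts to the solvability of a fixed system of polynomial equations, in finitely many unknowns, with coefficients in $\kb[G]$. This system has a solution in a finite extension $L$ of $K$. Otherwise, by the Nullstellensatz, its ideal would contain a non-zero element of $\kb[G]$, which would vanish on our dense set.

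Let $\eta\in G(K)$ be the generic point. Since $L[H]$ is a domain, one of the polynomials $f_i(T,\eta\,h(u,x))$ has a root in $L[H]$. Then $f_i(T,\eta\,h(z))$ has a root in $L$ for every $z\in H(\kb)$. But this last polynomial is an equation for the cover $v\mapsto\pi_i(v)h(z)^{-1}$, whose branch locus is $B_i\,h(z)^{-1}$. The function fields of all these covers therefore embed in $L$ over $K$. As $L/K$ has finitely many intermediate fields, there are only finitely many sets $B_i\,h(z)^{-1}$. The stabilizer of $B_i$ thus has finite index in the divisible group $H(\kb)$, and so is the whole group.
\end{proof}

\begin{lemma}\label{pow}
Let $\pi:V\to G$ be finite and \'etale of degree $d$, defined over $\kappa$. Let $e$ be a positive multiple of $d!$, and define $\omega:G^s\to G$ by $\omega(g_1,\dots,g_s)=g_1^e\cdots g_s^e$. Over $\kb$, the pull-back $\omega^*V$ is a disjoint union of $d$ copies of $G^s$. If $\pi(V(\kappa))$ meets $\omega(G(\kappa)^s)$, then it contains $1_G$.
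\end{lemma}

\begin{proof}
Embed $\kb$ in $\C$. In a topological group, the pointwise product of loops based at the identity is homotopic to their concatenation. So $\omega$ sends each loop to a product of $e$-th powers in $\pi_1(G(\C))$, and these act trivially on a fiber with $d$ points. Hence $\omega^*V$ has $d$ connected components over $\C$, and therefore over $\kb$, each of degree one.

A component containing a $\kappa$-point is Galois-invariant, so it is a section defined over $\kappa$. Its value at $(1_G,\dots,1_G)$ gives a point of $V(\kappa)$ above $1_G$.
\end{proof}

\section{Proof of the main theorems}

We begin with the first assertion of Theorem \ref{hit}.

\begin{proposition}\label{et}
Under the hypotheses of Theorem \ref{hit}, some irreducible component of $V$ is \'etale over $G$.
\end{proposition}

\begin{proof}
The geometric components of a $\kappa$-irreducible variety are conjugate, so we may freely replace $\kappa$ by finite extensions. We assume that the components of $V$ are geometrically irreducible. We discard those which do not dominate $G$, adding their images to $Z$. The others are normal covers, with equations $f_i$ and branch loci $B_i$. Suppose that every $B_i$ is non-empty.

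If $Z\ne\emptyset$, we absorb it into one more ramified cover, by the device of [C, Lemma 5.2]. Take $\phi\ne0$ in $\kappa[G]$ vanishing on $Z$. It vanishes along some prime divisor of $G_{\kb}$, say to order $\nu\geq1$. For a prime $\ell>\nu$, the polynomial $T^\ell-\phi$ is an equation for a normal cover ramified along that divisor. It has the root $0$ at each point of $Z$. We add this cover to the list.

Put $f=\prod f_i$ and $d=\deg f$, and enlarge $\kappa$ so that the functions giving the equations are defined over it. Then $f(T,g)$ has a root in $\kappa$ for every $g\in\Gamma$.

Since $\emptyset\ne B_i\ne G$, the stabilizer of $B_i$ under right translation is a proper closed subgroup of $G$. By Lemma \ref{cyc} we find $\gamma\in\Gamma$ with
$$B_i\gamma\ne B_i\quad\text{for all } i,$$
together with $a$ and $h$, which we may assume defined over $\kappa$. For $g\in\Gamma$ and $n\in\N$, the point $g\,h(n,a^n)=g\gamma^n$ belongs to $\Gamma$. Theorem \ref{fz} therefore shows that $f(T,g\,h(u,x^{d!}))$ has a root in $\kb[H]$, for every $g\in\Gamma$. Apply Lemma \ref{branch} to the homomorphism $(u,x)\mapsto h(u,x^{d!})$. Its image contains $\gamma$, so $B_i\gamma=B_i$ for some $i$, a contradiction.
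\end{proof}

\begin{proof}[Proof of Theorem \ref{hit}]
Let $d$ bound the degrees of the \'etale components of $V$. Let $\Gamma'\subset\Gamma$ be the Zariski-dense semigroup generated by the $d!$-th powers of the elements of $\Gamma$. By Lemma \ref{pow}, an \'etale component with no rational point above $1_G$ has none above $\Gamma'$. Remove such components and apply Proposition \ref{et} to $\Gamma'$. We obtain an \'etale component $V'$ with a rational point $v_0$ above $1_G$. In particular $V'$ is geometrically connected.

As for any connected covering of a group, multiplication and inversion lift uniquely to a group law on $V'(\C)$ with identity $v_0$. The lifts are sections of finite \'etale covers, hence algebraic. By uniqueness they are defined over $\kappa$.
\end{proof}

The last proof uses the fact that a generic element and its powers have the same fixed points. This fact also underlies the analytic argument of [C, Lemma 5.5].

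\begin{proof}[Proof of Theorem \ref{fix}]
Let $W=\{(g,x)\in G\times X: g(x)=x\}$, with its reduced structure. The projection $W\to G$ has finite generic fiber, by (b). Indeed, the dimension of the fibers is constant over some dense open set; and if $X$ is complete, the projection is proper, so the points with finite fiber form an open set. Choose a dense open $U\subset G$ over which $W$ is finite and \'etale, say of degree $d$.

Let $\pi:V\to G$ be the normalization of $G$ in $W|_U$. It is finite, $V$ is normal, and $V|_U=W|_U$. By (a) we can apply Theorem \ref{hit} with $Z=G\setminus U$. It gives a geometrically irreducible component $V'$, \'etale of some degree $d'\le d$. We claim that $d'=1$.

Put $\omega(g)=g^{d!}$ and $U'=U\cap\omega^{-1}(U)$, a dense open set. For $g\in U'(\kb)$, every fixed point of $g$ is fixed by $\omega(g)$, and both elements have exactly $d$ fixed points. So the \'etale covers $W$ and $\omega^*W$ of $U'$ coincide. Let $m$ be their number of irreducible components over $\kb$, which is also that of $V$. Each of the $m$ components of $V_{\kb}$ pulls back under $\omega$ to at least one component, and $V'$ pulls back to $d'$ components, by Lemma \ref{pow}. Hence $m\ge m-1+d'$, which proves the claim.

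Thus $V'$ gives a section of $W$ over $U$, defined over $\kappa$. Its projection to $X$ is the map $w$. The identity $g(w(g))=w(g)$ holds on $U$, hence on the whole domain of $w$. This proves (i).

For (ii) we use the Lang--Nishimura argument. Let $g\in G(\kappa)$. Local parameters at $g$ embed $\kappa(G)$ in $\kappa((t_1))\cdots((t_n))$, where $n=\dim G$. This gives a valuation ring $\mathcal O$ of $\kappa(G)$, with residue field $\kappa$, which dominates the local ring of $g$. Since $W\to G$ is proper, the point of $W(\kappa(G))$ given by our section extends to a point of $W(\mathcal O)$. Its reduction is a point of $W(\kappa)$ above $g$, that is, a rational fixed point of $g$.
\end{proof}

\end{document}
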